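\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\HH{{\cal H}}
\def\CC{{\cal C}}
\def\SS{{\cal S}}
\def\LL{{\cal L}}
\def\pa{\partial}
\def\ad{{\rm ad}\,}

\begin{document}

\title{Self-Dual Yang-Mills Fields in Twisted Integrable Hierarchies and Their Gauge Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Self-dual Yang-Mills fields on $\R^{2,2}$ are constructed from generalized Drinfeld-Sokolov hierarchies with no restriction on the twist or the gradation of the loop algebra. For the modified Drinfeld-Sokolov hierarchies we prove a converse, which determines all gauge algebras that admit a non-flat differential polynomial mapping vanishing at the vacuum. The smallest one is found for every twisted affine type. For the Sawada-Kotera and Kaup-Kupershmidt hierarchies the minimum is attained by $G_2$ and by $sp_6$, respectively.
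\end{abstract}

\section{Introduction}

Many soliton equations can be placed inside the self-dual Yang-Mills system, and Ward \cite{Ward} suggested that this might be true of all of them; see \cite{MW} for a survey. The nonlinear Schr\"odinger and KdV equations were treated in \cite{MSp}, the $n$-KdV hierarchies in \cite{MSi}, and further systems of AKNS and modified KdV type in \cite{ACT,Szm,Gu}. Recent work \cite{LMZ,LZ} gives a uniform treatment of AKNS, derivative Schr\"odinger and KP type hierarchies. For the generalized Drinfeld-Sokolov hierarchies \cite{DS,GHM}, the widest result known to us is that of Feh\'er and G\'abor \cite{FG}. They obtain $\G$-valued self-dual fields from hierarchies based on the untwisted loop algebra of $\G$, under a bound on the gradation. Their method leaves out the twisted hierarchies, the nonstandard hierarchies of \cite{DFG}, and the KdV type hierarchies attached to non-special vertices of the Dynkin diagram.

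We remove these restrictions by allowing a gauge algebra larger than $\G$, and then ask how large it has to be. Our main result concerns the modified Drinfeld-Sokolov hierarchy of any affine type other than $A_1^{(1)}$. It says that a non-flat local mapping to self-dual fields, in the sense of Section 3, exists exactly when the twist of $\G$ becomes an inner automorphism inside the gauge algebra. For the KdV type hierarchies we find a further obstruction, which shows that gauge algebra $\G$ is possible only in the cases covered by \cite{FG}.

Embeddings of twisted affine algebras into untwisted ones are familiar from the folding of Toda theories \cite{OT,KO,KS}, where several of our smallest algebras already occur. Folding of Drinfeld-Sokolov hierarchies is studied in \cite{LWZZ}, and where it applies it could be combined with \cite{FG} to produce self-dual fields. Our construction needs no diagram symmetry, but the principal novelty is the converse. Its proof uses the description of the hierarchies by Feigin and Frenkel \cite{FF} and a non-resonance argument in the spirit of \cite{ZS}. It also uses the collinear pole of two self-dual plane waves, which is well known from gluon amplitudes \cite{Nair,RS}.

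Our conventions are those of \cite{FG}. The metric is $2(dy^1dy^3-dy^2dy^4)$, and the potentials $A_\mu$ take values in a finite dimensional complex Lie algebra $\K$. Self-duality means $F_{12}=F_{34}=0$ and $F_{13}=F_{24}$. These equations hold if and only if the operators
\begin{equation}
\begin{aligned}
P&=\pa_1-\lambda\pa_4+a(\lambda), & a(\lambda)&=A_1-\lambda A_4,\\
P'&=\pa_2-\lambda\pa_3+a'(\lambda), & a'(\lambda)&=A_2-\lambda A_3
\end{aligned}
\label{PP}
\end{equation}
commute for all $\lambda$, that is,
\begin{equation}
(\pa_1-\lambda\pa_4)a'-(\pa_2-\lambda\pa_3)a+[a,a']=0 .
\label{SD}
\end{equation}

\section{Self-dual Yang-Mills from graded loop algebras}

We first recall the hierarchies, and then show how to bring their Lax operators to the form (\ref{PP}).

Let $\G$ be a finite dimensional complex Lie algebra and $\theta$ an automorphism with $\theta^M=1$. Put $\zeta=e^{2\pi i/M}$, let $\G_n$ be the $\zeta^n$-eigenspace of $\theta$, and write $X_n$ for the component of $X\in\G$ in $\G_n$. We work with the graded loop algebra
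\begin{equation}
\A=\Big\{\sum_{n\le n_0}Y^{n}z^n\ \Big\vert\ Y^{n}\in\G_n,\ n_0\in\Z\Big\},
\qquad \A^n=\G_nz^n,\qquad \lambda=z^M .
\label{loop}
\end{equation}
The algebra $\G\otimes\C((\lambda^{-1}))$, graded by $M\lambda\frac{d}{d\lambda}+\ad H$, takes this form after applying $z^{\ad H}$. It is assumed in \cite{FG} that the integer eigenvalues of $\ad H$ lie strictly between $-M$ and $M$. We do not assume this. The centreless affine algebras, twisted or not, also have the form (\ref{loop}) in each of their standard gradations, and multiplication by $\lambda$ does not depend on the gradation chosen \cite[Ch.~8]{Kac}.

Let $\Lambda\in\A^k$, $k>0$, satisfy $\A={\rm Ker}(\ad\Lambda)\oplus{\rm Im}(\ad\Lambda)$, and let $\HH$ be the centre of ${\rm Ker}(\ad\Lambda)$. For
\[
L=\pa_x+j+\Lambda,\qquad j(x)\in\A^{<k},
\]
there is a $T(x)\in\exp\A^{<0}$ such that $T^{-1}LT-\pa_x$ lies in ${\rm Ker}(\ad\Lambda)$. It is unique up to a right factor from $\exp{\rm Ker}(\ad\Lambda)^{<0}$ \cite{DS,GHM,DFG}. Thus $B_c=TcT^{-1}$ is well defined for $c\in\HH$. Its components are differential polynomials in $j$, and $B_{\lambda c}=\lambda B_c$.

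For $c\in\HH^{\ge0}$ the flow $\pa_c=\pa/\pa t^c$ is given by $[\LL_c,L]=0$ with $\LL_c=\pa_c-U_c$, and on solutions the $\LL_c$ commute. In the standard construction $U_c=B_c^{\ge0}$. In the nonstandard one \cite{DFG}, $\A^0$ is split into two subalgebras, and $U_c$ is $B_c^{>0}$ plus the projection of $B_c^0$ onto the first of them. In both cases
\begin{equation}
U_c\in\A^{\ge0},\qquad B_c-U_c\in\A^{\le0}.
\label{split}
\end{equation}
It follows that
\begin{equation}
C_c:=U_{\lambda c}-\lambda U_c=\lambda(B_c-U_c)-(B_{\lambda c}-U_{\lambda c})
\ \in\ \A^{\ge0}\cap\A^{\le M}.
\label{Cc}
\end{equation}

We need to represent this range of grades by expressions linear in $\lambda$. Let $\K\supset\G$ be a Lie algebra, and let $H\in\K$ be ad-diagonalizable with eigenspaces $\K^q$. Call $(\K,H)$ \emph{adapted} to $\theta$ if
\begin{equation}
\G_0\subset\K^0,\qquad \G_n\subset\K^n+\K^{n-M}\quad(0<n<M).
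\label{adapted}
\end{equation}
This holds, for instance, if $e^{2\pi i\,\ad H/M}$ restricts to $\theta$ and the eigenvalues of $\ad H$ lie strictly between $-M$ and $M$. For an adapted pair, $\phi=z^{-\ad H}$ is a homomorphism $\A\to\K\otimes\C((\lambda^{-1}))$. If $X^{(q)}$ is the component of $X$ in $\K^q$, then
\begin{equation}
\phi(Xz^{n+lM})=\lambda^l\big(X^{(n)}+\lambda X^{(n-M)}\big),
\qquad X\in\G_n,\quad 0\le n<M .
\label{phi}
\end{equation}
Hence $\phi(\A^0)\subset\K$, and $\phi(C_c)\in\K+\lambda\K$ by (\ref{Cc}). On Laurent polynomials, $\phi$ followed by evaluation at $\lambda=p\ne0$ has as its kernel the multiples of $\lambda-p$.

Adapted pairs always exist. Take a faithful representation $V$ of $\G$, and let $X$ act on $W=V^{\oplus M}$ by ${\rm diag}(X,\theta X,\dots,\theta^{M-1}X)$. A cyclic shift $\Theta$ of the summands induces $\theta$ by conjugation, and $\Theta^M=1$. Let $H$ act as $n$ on the $\zeta^n$-eigenspace of $\Theta$, for $0\le n<M$. Then $(gl(W),H)$ is adapted.

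Now choose $c,c'\in\HH^{\ge0}$ and identify
\begin{equation}
y^1=t^{\lambda c},\qquad y^2=t^{\lambda c'},\qquad y^3=t^{c'},\qquad y^4=t^c .
\label{ty}
\end{equation}
As in \cite{FG}, we form the commuting operators $\LL_{\lambda c}-\lambda\LL_c$ and $\LL_{\lambda c'}-\lambda\LL_{c'}$. Their images under $\phi$ have the form (\ref{PP}), and we have proved the following.

\medskip\noindent
{\bf (I)} \emph{For any graded loop algebra (\ref{loop}) and any adapted pair $(\K,H)$, every solution of a standard or nonstandard hierarchy gives $\K$-valued self-dual fields by}
\begin{equation}
a=-\phi(C_c),\qquad a'=-\phi(C_{c'}).
\label{map}
\end{equation}
\emph{A finite dimensional adapted pair always exists, and it serves for all $\Lambda$ and all flows.}
\medskip

Under the hypothesis of \cite{FG} the pair $(\G,H)$ is adapted, and (\ref{map}) gives the four-dimensional fields found there. If $c$ has grade at most $M$, then $\phi(\LL_c)$ is itself linear in $\lambda$, which extends the Bogomolny type mappings of \cite{FG}. If $\G=sl_n$ and $\theta$ is inner, we can take $W=\C^n$ above and subtract the trace from $H$. Thus the nonstandard hierarchies of \cite{DFG} on the untwisted loop algebra of $sl_n$ map to self-dual fields with gauge algebra $sl_n$ itself.

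\section{The gauge algebras of local mappings}

We now let $\A$ be of affine type $X_N^{(r)}\neq A_1^{(1)}$, so that $\G$ is simple of type $X_N$. We take the principal gradation, in which the Chevalley generators $E_i^\pm$ have grade $\pm1$. The choice $\Lambda=\sum_iE_i^+$, $j\in\A^0$ and $U_c=B_c^{\ge0}$ gives the modified Drinfeld-Sokolov hierarchy.

Let a bar denote the value at $z=1$. We use the following standard facts \cite{DS}, \cite[Chs.~8, 14]{Kac}. The period $M\ge3$ is $r$ times the Coxeter number of $X_N^{(r)}$, and $\theta$ is a diagram automorphism of order $r$ times an inner one. The algebra $\G_0$ is abelian and consists of semisimple elements. The centralizer $\CC$ of $\bar\Lambda$ is a $\theta$-stable Cartan subalgebra of $\G$, with
\[
\CC\cap\G_0=\{0\},\qquad \CC\cap\G_1=\C\bar\Lambda .
\]
Roots of $\G$ will refer to $\CC$, and $\CC^\perp$ is the sum of the root spaces.

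Fix non-zero elements $c=\bar cz^m$ and $c'=\bar c'z^{m'}$ of $\HH$, where $0<m<m'$ are prime to $M$. An example is $c=\Lambda$, $c'=\lambda^2\Lambda$. The lines $\C\bar c$ and $\C\bar c'$ are Galois conjugates of $\C\bar\Lambda$ for the rational structure given by the roots. Hence no root vanishes on $\bar c$ or on $\bar c'$.

Let $R$ be the ring of differential polynomials in $j$. By a \emph{local mapping} with gauge algebra $\K$ we mean four elements $A_\mu\in\K\otimes R$, without constant terms, which satisfy (\ref{SD}) when the $\pa_\mu$ are the flows (\ref{ty}). It is \emph{non-flat} if some $F_{\mu\nu}\in\K\otimes R$ is non-zero. The mappings (\ref{map}) are local, since $C_c=0$ at $j=0$. A general local mapping is not assumed to come from the Lax operators.

\medskip\noindent
{\bf (II)} \emph{The modified Drinfeld-Sokolov hierarchy has a non-flat local mapping with gauge algebra $\K$ if and only if there are embeddings $\G\subset\SS\subset\K$, with $\SS$ simple, such that $\theta$ is the restriction of an inner automorphism of $\SS$.}
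\medskip

The proof occupies the rest of this section. We expand a local mapping around $j=0$ and extract from it a family of homomorphisms $\G\to\K$ whose monodromy is $\theta$.

\paragraph{One-wave and two-wave expansions.}
Following \cite{FF}, let $\tilde R$ be the ring of polynomial functions of $T\in\exp\A^{<0}$. The algebra $\A$ acts on $\tilde R$ by the derivations
\begin{equation}
\hat YT=(TYT^{-1})^{<0}\,T,\qquad [\hat Y,\hat Y']=\widehat{[Y,Y']}.
\label{action}
\end{equation}
Put $\pa_x=\hat\Lambda$, and $\pa_u=-\hat u$ for $u\in\HH^{>0}$. With $j=(T\Lambda T^{-1})^0$ we have
\[
T(\pa_x+\Lambda)T^{-1}=\pa_x+j+\Lambda,\qquad
T(\pa_u-u)T^{-1}=\pa_u-B_u^{\ge0}.
\]
These operators commute. Substituting this $j$ therefore gives a homomorphism $R\to\tilde R$ that respects the flows, and we use it without further notation.

Write $\langle f\rangle$ for the value of $f$ at $T=1$. For $f\in R$ this is the constant term. We have $\langle\hat Yf\rangle=0$ for $Y\in\A^{\ge0}$, and $\hat Yf=0$ if the grade of $Y$ is sufficiently negative. For $X,Y\in\G$ define
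\[
X(w)=\sum_{n\in\Z}X_n(z/w)^n,\qquad
f_X(w)=\langle\hat X(w)f\rangle,\qquad
f_{XY}=\langle\hat X(w_1)\hat Y(w_2)f\rangle .
\]
Then $f_X$ is a polynomial in $w$. If $\langle f\rangle=\langle g\rangle=0$, the Leibniz rule gives $(fg)_X=0$ and $(fg)_{XY}=f_Xg_Y+f_Yg_X$. Commuting the non-negative modes of $\hat Y(w_2)$ to the left, we find
\[
f_{XY}=\hbox{polynomial}+\sum_{n\ge0}(w_1/w_2)^nf_{[X,Y_n]}(w_1).
\]
Put $p=w^M$ and $p_i=w_i^M$. Since $Y_{n+M}=Y_n$, the sum is $p_2/(p_2-p_1)$ times the sum of its first $M$ terms. Thus $f_{XY}$ is rational, and for $w_2=w\ne0$
\begin{equation}
\lim_{w_1\to w}(p_2-p_1)f_{XY}=p\,f_{[X,Y]}(w).
\label{pole}
\end{equation}

Let $X$ be a root vector for the root $\alpha$. For $u=\bar uz^l\in\HH$ we have
\begin{equation}
[u,X(w)]=\alpha(\bar u)w^lX(w).
\label{eigen}
\end{equation}
It follows that $(\pa_\mu f)_X=k_\mu f_X$, where
\[
(k_1,k_2,k_3,k_4)=(p\kappa,\,p\kappa',\,\kappa',\,\kappa),\qquad
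\kappa=\alpha(\bar c)w^m,\quad \kappa'=\alpha(\bar c')w^{m'}.
\]
If $Y$ is also a root vector, then $\pa_\mu$ multiplies $f_{XY}$ by the sum of the two momenta.

For $f\in R$, the number $f_X(w)$ is the linear part of $f$ evaluated on the `wave'
\begin{equation}
(\pa_x^sj)_X=\big(-\alpha(\bar\Lambda)w\big)^{s+1}X_0 .
\label{wave}
\end{equation}
The components $X_0$ of the root vectors span $\G_0$, because $\CC$ is $\theta$-stable and $\CC\cap\G_0=\{0\}$. Hence a linear or multilinear form in the variables $\pa_x^sj$ that vanishes on all waves is zero.

\paragraph{The linear part.}
Consider any local mapping. The one-wave term of (\ref{SD}) is $(p-\lambda)(\kappa a'_X-\kappa'a_X)=0$. Therefore
\[
a_X=\kappa\,b_X(\lambda;w),\qquad a'_X=\kappa'\,b_X(\lambda;w),
\]
where $b_X$ has degree at most one in $\lambda$ and is a Laurent polynomial in $w$. For $w\ne0$ define a linear map $\psi_w:\CC^\perp\to\K$ on root vectors by
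\begin{equation}
\psi_w(X)=p^{-1}b_X(p;w).
\label{psi}
\end{equation}
Since $(\theta X)(\zeta w)=X(w)$, we have
\begin{equation}
\psi_{\zeta w}\circ\theta=\psi_w .
\label{mono}
\end{equation}
Let a dot denote $d/d\lambda$. Then
\[
(A_\mu)_X=p\,\psi_w(X)\,(\kappa,\kappa',0,0)_\mu-k_\mu\dot b_X .
\]
So all the $(F_{\mu\nu})_X$ vanish if and only if $\psi_w(X)=0$.

We claim that $\psi$ is not identically zero for a non-flat mapping. Let $F^{[n]}$ be the non-zero homogeneous part of $F$ of lowest degree $n\geq1$ in the variables $\pa_x^sj$. It is self-dual, and by the Bianchi identity it is closed with respect to the linearized flows. Hence it is annihilated by the linearization of $\pa_1\pa_3-\pa_2\pa_4$. Evaluate the $n$-linear form of $F^{[n]}$ on $n$ waves. This operator multiplies the result by
\[
\sum_{i<l}(p_i-p_l)(\kappa_i\kappa'_l-\kappa_l\kappa'_i).
\]
For $n\ge2$ this is a non-zero polynomial in $w_1,\dots,w_n$, as one sees by putting $w_i=0$ for $i>2$ and using $m\ne m'$. That would force $F^{[n]}=0$. Thus $n=1$, and the claim follows.

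\paragraph{Sufficiency.}
Suppose that an inner automorphism $g$ of $\SS$ restricts to $\theta$. We may replace $g$ by its semisimple part. It fixes $\G_0$ pointwise, and the centralizer of a torus is connected. Hence $g=e^{2\pi i\,\ad H/M}$, with $H$ in a Cartan subalgebra of $\SS$ that contains $\G_0$.

The eigenvalues of $g$ on $\G$ have modulus one, so we may drop the imaginary part of $H$. We may also shift $H$ by $M$ times the coroot lattice until its length is minimal. The eigenvalues of $\ad H$ then lie in $[-M,M]$. Those occurring in $\G_n$ are congruent to $n$ modulo $M$, and $[H,\G_0]=0$. Thus (\ref{adapted}) holds.

For the resulting mapping (\ref{map}), equation (\ref{eigen}) gives $(B_c^{<0})_X=-\kappa X(w)^{<0}$. Since $C_c$ is the part of $\lambda B_c$ of grades $0,\dots,M-1$,
\begin{equation}
\psi_w(X)=\phi\Big(\sum_{n=0}^{M-1}X_n(z/w)^n\Big)\Big\vert_{\lambda=p}\ne0 .
\label{nonflat}
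\end{equation}
So this mapping is non-flat.

\paragraph{The quadratic part.}
We return to an arbitrary local mapping. Let $X,Y$ be root vectors for $\alpha,\beta$, and fix $w_2=w\ne0$. The determinant $\Delta=\kappa_1\kappa_2'-\kappa_2\kappa_1'$ is a non-zero polynomial in $w_1$. We can therefore write
\[
a_{XY}=\kappa_1g_1+\kappa_2g_2,\qquad a'_{XY}=\kappa'_1g_1+\kappa'_2g_2,
\]
where the $g_i(\lambda)$ have degree at most one in $\lambda$ and are rational in $w_1$. After division by $\Delta$, the two-wave term of (\ref{SD}) becomes
\[
(p_2-\lambda)g_1-(p_1-\lambda)g_2=[b_X,b_Y].
\]
Putting $\lambda=p_i$, and taking the coefficient of $\lambda^2$, we obtain
\begin{equation}
(p_2-p_1)g_i(p_i)=[b_X,b_Y](p_i),\qquad
\dot g_2-\dot g_1=[\dot b_X,\dot b_Y].
\label{gi}
\end{equation}

Assume $(\alpha+\beta)(\bar c)\ne0$ and let $w_1\to w$, so that $\kappa_1+\kappa_2$ has a non-zero limit $\kappa_*$. We have
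\[
\dot a_{XY}=(\kappa_1+\kappa_2)\dot g_1+\kappa_2[\dot b_X,\dot b_Y],
\]
so $(p_2-p_1)\dot g_1$ stays bounded by (\ref{pole}). Now multiply the identity
\[
a_{XY}(p_2)=\kappa_1g_1(p_1)+\kappa_2g_2(p_2)+\kappa_1(p_2-p_1)\dot g_1
\]
by $p_2-p_1$. By (\ref{pole}) the left side tends to $\kappa_*p^2\psi_w([X,Y])$. By (\ref{gi}) the right side tends to $\kappa_*p^2[\psi_w(X),\psi_w(Y)]$. Hence
\begin{equation}
[\psi_w(X),\psi_w(Y)]=\psi_w([X,Y])\qquad\hbox{if}\quad(\alpha+\beta)(\bar c)\ne0 .
\label{hom}
\end{equation}

\paragraph{Extension to $\G$.}
We first show that every root $\gamma$ is a sum of two roots whose values on $\bar c$ lie outside $\R\gamma(\bar c)$. Consider the real span of the roots $\beta$ with $(\beta,\gamma)>0$. It is invariant under the reflection in any root, since that root either belongs to it or is orthogonal to $\gamma$. So it contains all roots. The set of values of the roots on $\bar c$ is invariant under multiplication by $\zeta^m\notin\R$. Hence some $\beta$ with $(\beta,\gamma)>0$ has $\beta(\bar c)\notin\R\gamma(\bar c)$, and $\gamma=\beta+(\gamma-\beta)$ is the required decomposition.

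Let $\tilde\G\subset\G\oplus\K$ be generated by the elements $\tilde X=(X,\psi_w(X))$, $X\in\CC^\perp$. Let ${\cal Z}$ be the span of the brackets $[\tilde X,\tilde Y]$ of root vectors with $(\alpha+\beta)(\bar c)=0$. For these $[X,Y]\in\CC$, and we claim that
\begin{equation}
[[\tilde X,\tilde Y],\tilde W]=\widetilde{[[X,Y],W]}
\label{triple}
\end{equation}
for every root vector $W$, say of the root $\gamma$. If $\gamma(\bar c)\ne\pm\alpha(\bar c)$, this follows from (\ref{hom}) and the Jacobi identity. Otherwise the decomposition above gives $\tilde W=[\tilde W_1,\tilde W_2]$, where (\ref{triple}) is known for $W_1$ and $W_2$. The Jacobi identity and (\ref{hom}) then give it for $W$.

It follows that $\tilde\G$ is spanned by ${\cal Z}$ and the $\tilde X$, and that the kernel of $\tilde\G\to\G$ is central. Also $\tilde\G$ equals its derived algebra, because each generator is a sum of brackets. By Levi's theorem the kernel is zero. Thus $\psi_w$ extends uniquely to a homomorphism $\G\to\K$. The extension is a Laurent polynomial in $w$ and satisfies (\ref{mono}).

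\paragraph{Necessity.}
For a non-flat mapping some $\psi_w$ is injective. It remains so after projection to a suitable simple summand $\SS$ of the quotient of $\K$ by its radical. By Levi's theorem $\SS$ is also a subalgebra of $\K$. The projected potentials form a non-flat local mapping, so we may assume $\K=\SS$.

By Whitehead's lemma and \cite{NR}, the orbits of the adjoint group ${\rm Ad}\,\SS$ on the homomorphisms from a semisimple Lie algebra to $\SS$ are open. Since $\C\setminus\{0\}$ is connected, all the $\psi_w$ are conjugate. In particular $\psi_1=g\circ\psi_\zeta$ for some $g\in{\rm Ad}\,\SS$. Then (\ref{mono}) gives $\psi_1\circ\theta=g\circ\psi_1$, which completes the proof of (II).

\section{KdV type reductions, smallest gauge algebras and examples}

The standard KdV type hierarchies \cite{DS,GHM} involve a second gradation $d$, with $\A^{\ge0}\subset\A^{d\ge0}$ and $\A^{\le0}\subset\A^{d\le0}$. Let $\theta_d$ and $M_d$ be the automorphism and the period that describe $d$ as in (\ref{loop}). The field $j\in\A^{<k}\cap\A^{d\ge0}$ is taken modulo conjugation of $L$ by $\exp\Gamma$, where $\Gamma=\A^{<0}\cap\A^{d=0}$. Passing to a Drinfeld-Sokolov gauge adds a $\Gamma$-valued differential polynomial to $U_c=B_c^{\ge0}$.

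With or without this term, (\ref{split}) holds for the gradation $d$. So (I) applies with any pair adapted to $\theta_d$. Gauge transformations act on the $\LL_c$ by conjugation \cite{FG}, and $\phi(\Gamma)$ does not depend on $\lambda$. Hence equivalent solutions give gauge equivalent self-dual fields.

Now return to the setting of Section 3 and mark a vertex $i_0$ of the Dynkin diagram. Let $d$ give grade $\pm1$ to $E^\pm_{i_0}$ and grade zero to the other generators. Then $\A^{d=0}$ is semisimple and is identified with the fixed subalgebra of $\theta_d$. The order $M_d$ of $\theta_d$ equals one exactly when $r=1$ and $i_0$ is special.

The Miura map embeds the ring $R_d$ of differential polynomials in the KdV fields into $R$ \cite{DS}. A local mapping of the KdV type hierarchy is one with $A_\mu\in\K\otimes R_d$. Any pair adapted to $\theta_d$ gives such a mapping in a Drinfeld-Sokolov gauge. It is gauge equivalent over $R$ to the mapping with $U_c=B_c^{\ge0}$, so it is non-flat by (\ref{nonflat}). In the other direction there is a new obstruction.

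\medskip\noindent
{\bf (III)} \emph{If $M_d>1$ and the KdV type hierarchy has a non-flat local mapping, then the embeddings in (II) can be chosen so that $\A^{d=0}$ has a non-zero centralizer in $\SS$. Consequently, a non-flat local mapping with gauge algebra $\G$ exists if and only if $r=1$ and the marked vertex is special.}
\medskip

To prove this we again take $\K=\SS$. Write $T=T_0T'$ with $T_0\in\exp\Gamma$ and $T'\in\exp\A^{d<0}$. The derivations $\hat Y$ act on $T'$ by (\ref{action}), with $d$ in place of the principal gradation. Moreover $T_0^{-1}LT_0=T'(\pa_x+\Lambda)T'^{-1}$. So the elements of $R_d$ are functions of $T'$, and
\begin{equation}
\langle\hat E_i^-\,\hat Y(w)f\rangle=0\qquad(f\in R_d,\ i\ne i_0).
\label{soft}
\end{equation}
We also have $\hat uf=0$ for $f\in R$ and $u\in\HH^{<0}$, since $\hat uj=0$ and $[\hat u,\hat\Lambda]=0$. By (\ref{mono}), the formula
\begin{equation}
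\Phi(Xz^n)\big\vert_{\lambda=w^M}=w^n\psi_w(X),\qquad X\in\G_n,
\label{Phi}
\end{equation}
defines a homomorphism from the Laurent polynomials in $\A$ to $\K[\lambda,\lambda^{-1}]$.

Suppose that $\psi_1(\A^{d=0})$ has zero centralizer. Then so does every $\psi_w(\CC^\perp)$. We shall show that $\Phi(\A^{d=0})\subset\K[\lambda]$.

Let $w_1\to0$ in (\ref{gi}) with $i=2$. Since $g_2=(\kappa_1a'_{XY}-\kappa_1'a_{XY})/\Delta$ and $\kappa_1'/\kappa_1=O(w_1)$, we get
\begin{equation}
[b_X(p_2;w_1),\psi_{w_2}(Y)]
=\frac{w_1}{\kappa_2'}\big\langle\widehat{X_{-1}z^{-1}}\;\hat Y(w_2)\,a'(p_2)\big\rangle+O(w_1^2).
\label{limit}
\end{equation}
This extends linearly to all $X\in\CC^\perp$. As the centralizer is zero, it forces $b_X=w\,\xi_X(\lambda)+O(w^2)$ with a polynomial $\xi_X$. Thus
\[
\psi_w(X)=w^{1-M}\big(\xi_X(0)+O(w)\big).
\]
For $X\in\CC^\perp\cap\G_n$ it follows that $\Phi(Xz^n)$ is a polynomial if $n\ge0$, and has polar part $\lambda^{-1}\xi_X(0)$ if $n=-1$. In particular $\Phi$ is polynomial on $\A^0$ and on $[\A^0,\Lambda]$. These generate all the $E_i^+$, which have distinct non-zero weights under $\A^0$.

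For $i\ne i_0$ write $E_i^-=Xz^{-1}+u$, with $X\in\CC^\perp\cap\G_{-1}$ and $u\in\HH^{-1}$. By (\ref{soft}), (\ref{eigen}) and $\hat ua'=0$, the coefficient of $w_1$ in (\ref{limit}) reads
\[
[\xi_X(p_2),\psi_{w_2}(Y)]=-p_2\,\beta(\bar u)\,w_2^{-1}\psi_{w_2}(Y).
\]
Hence $\xi_X(\lambda)=-\lambda\Phi(u)$, and the poles of $\Phi(Xz^{-1})$ and $\Phi(u)$ cancel. So $\Phi$ is polynomial on all the generators of $\A^{d=0}$.

The restriction of $\Phi$ to $\A^{d=0}$ is therefore a family of homomorphisms defined for all $\lambda\in\C$. It stays in one orbit of ${\rm Ad}\,\SS$, and the stabilizer is finite. Since $\C$ is simply connected, we can make this restriction constant by conjugating $\Phi$ with a continuous map $\C\to{\rm Ad}\,\SS$.

Now read (\ref{Phi}) from left to right in the gradation $d$. This gives a continuous family of embeddings $\psi^d_w:\G\to\SS$, $w\ne0$, which satisfies (\ref{mono}) with $\theta_d$ and $e^{2\pi i/M_d}$. They are conjugate and agree on $\A^{d=0}$, so there are only finitely many of them. The family is thus constant, and $\theta_d=1$. This contradicts $M_d>1$ and proves the first statement.

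For the second statement, (II) excludes $\K=\G$ when $r>1$. When $r=1$ the subalgebra $\A^{d=0}$ is semisimple of full rank, so its centralizer in $\G$ is zero and we need $M_d=1$. In that case $(\G,0)$ is adapted, and the proof is complete.

We can now determine the smallest gauge algebras in the twisted cases.

\medskip\noindent
{\bf (IV)} \emph{The algebra $\K$ in the table has the least dimension among the gauge algebras of non-flat local mappings. This holds for the modified hierarchy, and also for the KdV type hierarchy specified in the last two columns.}
\[
\begin{array}{l|c|c|c|c|c}
\hbox{type}&M&\K&\dim\K&\A^{d=0}&M_d\\ \hline
A_2^{(2)}&6&G_2&14&sl_2&4\\
D_{n+1}^{(2)},\ n\ge2&2n+2&so_{2n+3}&(n+1)(2n+3)&so_{2n+1}&2\\
D_4^{(3)}&12&F_4&52&G_2&3\\
A_{2n}^{(2)},\ n\ge2&4n+2&sp_{4n+2}&(2n+1)(4n+3)&so_{2n+1}&2\\
A_{2n-1}^{(2)},\ n\ge3&4n-2&so_{4n}&2n(4n-1)&sp_{2n}&2\\
E_6^{(2)}&18&E_7&133&F_4&2
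\end{array}
\]

For the lower bound take $\SS$ as in (II). The element $\bar\Lambda$ is semisimple and non-zero, so some basic invariant polynomial of $\SS$ does not vanish on it. Since $\bar\Lambda$ is conjugate to $\zeta\bar\Lambda$, the degree of this polynomial is divisible by $M$. Hence the Coxeter number $h$ of $\SS$ is at least $M$, and
\[
\dim\SS=(h+1)\,{\rm rank}\,\SS\ \ge\ (M+1)\,{\rm rank}\,\SS .
\]
In the first three rows $\dim\K=(M+1)N$, and ${\rm rank}\,\SS\ge N$ gives the bound. In the last three rows $\dim\K=(M+1)(N+1)$, so only ${\rm rank}\,\SS=N$ remains to be considered. Here $\SS\ne\G$, because $\theta$ is outer. The list of subalgebras of maximal rank \cite{BdS} leaves only $A_7\subset E_7$ and $A_8\subset E_8$. Their dimensions $133$ and $248$ exceed the values $120$ and $171$ in the table.

It remains to exhibit pairs adapted to $\theta_d$. We write $\sigma_1,\sigma_3$ for the Pauli matrices.

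For $A_N^{(2)}$, give $V=\C^{N+1}$ a non-degenerate form, symmetric for even $N$ and skew for odd $N$. Let $\theta_d$ be minus the adjoint, and let $\K$ preserve the product of this form with the symplectic form of $\C^2$. If $X_0,X_1$ are the $\theta_d$-components of $X\in sl(V)$, embed $X$ as $X_0\otimes1+X_1\otimes\sigma_1$. With $H=\frac12\,1\otimes\sigma_3$ we obtain
\begin{equation}
\phi(X_0+zX_1)=\begin{pmatrix}X_0&X_1\\ \lambda X_1&X_0\end{pmatrix}.
\label{typeA}
\end{equation}

For $D_{n+1}^{(2)}$, write $\C^{2n+3}=\C^{2n+1}\oplus\C^2$ and let $\G$ be the annihilator of a unit vector in $\C^2$. Take $H\in so_2$ with eigenvalues $\pm1$.

For $E_6^{(2)}$ we use the Tits model $E_7=F_4\oplus(J\otimes sl_2)$, where $J$ is the exceptional Jordan algebra \cite{Tits}. Then $E_6=F_4\oplus(J_0\otimes\sigma_1)$, with $J_0$ the traceless part. Take $H=\frac12\,1\otimes\sigma_3$.

For $D_4^{(3)}$ we use the Tits model $F_4=G_2\oplus so_3\oplus(\C^7\otimes S_0)$, where $S_0$ consists of the traceless symmetric $3\times3$ matrices. The subalgebra $so_8$ is $G_2$ together with the diagonal part of the last summand. The cyclic permutation of the three axes induces triality on it. This rotation is $e^{2\pi iH/3}$ for an $H\in so_3$ with eigenvalues $0,\pm1$, so $\ad H$ has eigenvalues $0,\pm1,\pm2$.

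For $A_2^{(2)}$, write $G_2=sl_2\oplus sl_2'\oplus(\C^2\otimes{\rm Sym}^3\C^2)$, and let $\epsilon_\pm$ be the eigenvectors of $\sigma_1\in sl_2'$. Then $sl_3$ is spanned by $sl_2$, $\sigma_1$ and $\C^2\otimes\epsilon_\pm^3$. Take $H=\sigma_3\in sl_2'$. The element $e^{2\pi iH/4}$ induces on $sl_3$ an automorphism of order four with fixed subalgebra $sl_2$, which is $\theta_d$ up to conjugacy. The eigenvalues of $\ad H$ lie in $[-3,3]$. This proves (IV).

The two vertices of $A_2^{(2)}$ show that (III) is stronger than (II). The one in the table gives the Sawada-Kotera hierarchy, with scalar Lax operator $\pa^3+v\pa$. The other has $\A^{d=0}=so_3$ and gives the Kaup-Kupershmidt hierarchy, with $\pa^3+v\pa+\frac12v_x$. The subalgebra $sl_3\subset G_2$ is unique up to conjugacy, and under its $so_3$ we have $G_2={\bf 5}+{\bf 3}+{\bf 3}+{\bf 3}$. The centralizer is zero, so (III) excludes $\SS=G_2$. Every other simple algebra with $h\ge6$ has dimension at least $21$, and (\ref{typeA}) with $N=2$ attains this value. Thus \emph{the least dimension is $14$, attained by $G_2$, for Sawada-Kotera, and $21$, attained by $sp_6$, for Kaup-Kupershmidt}, although the two share one modified hierarchy.

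We close with the limits of these results. Statements (II)--(IV) concern polynomial potentials that vanish at $j=0$, with the coordinates chosen in Section 3. They do not exclude smaller gauge algebras for non-local mappings, or for mappings with a constant Higgs field. For the nonstandard KdV type systems, (I) applies before the gauge group is factored out, and we do not claim gauge invariance there. It would be interesting to find an exact criterion like (II) for every marked vertex, and to decide whether the fields (\ref{map}) can be characterized by a symmetry condition, as in \cite{MSi}.

\end{document}
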